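# Fundamental Limits of Interference Nulling in Downlink Multi-Antenna Heterogeneous Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-antenna base stations (BSs) in a heterogeneous network (HetNet) can null interference to users of other cells. Existing analyses of large random HetNets evaluate particular interference nulling (IN) rules. In this paper, we determine the best performance of *all* coordinated beamforming and power control schemes in an infinite Poisson HetNet, in two asymptotic regimes and without approximating the user process. Let $n$ be the smallest number of antennas at a BS. First, we show that as the signal-to-interference ratio (SIR) threshold $\beta$ tends to zero, the minimum outage probability is asymptotic to $b\,\beta^{n(n+1)}\ln^n(1/\beta)$, with an explicit coefficient $b$. The optimal order gain is therefore $n(n+1)$, whereas fixed-power IN based on distances has order gain at most $n$. A user-centric IN scheme that adapts to fading attains the optimal order gain. Then, for large arrays and a common path loss exponent, we find the largest SIR threshold at which the coverage probability can tend to one. A simple user-centric IN rule with power control comes within 2.1 dB of it when the exponent is 4.

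## I. Introduction

Interference limits the coverage of HetNets, and many ways of suppressing it with multiple antennas have been analyzed by stochastic geometry. In [1], [2], BSs form clusters and null interference inside each cluster. In [3], [4], each user asks nearby BSs for nulling. Cui, Wu, Jiang and Clerckx [5] propose a user-centric IN scheme for two-tier HetNets, with $N_1$ antennas per macro-BS and $N_2<N_1$ per pico-BS. Under Poisson and independence approximations, they obtain the outage order gain $\min\{N_1-U,N_2\}$, where $U$ is the maximum number of nulls per macro-BS. In their scheme, IN improves only the coefficient of the outage probability. However, each of [1]–[5] optimizes within one family of schemes, so these works do not show what coordination can achieve at best.

Optimal coordination is better understood in finite networks. There, feasibility is governed by a Perron eigenvalue [6], and optimal beams and powers follow from uplink–downlink duality [7], [8] and monotone iterations [9]. Large-array limits with finitely many cells are obtained in [10]. The feasibility of power control in large random networks, without beamforming, is studied in [11], [12]. Multi-antenna *receivers* in random networks with prescribed transmit powers are analyzed in [13]–[16]. To our knowledge, the optimal outage probability of a multi-antenna Poisson downlink, and even its order gain, has not been determined.

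In this paper, we optimize over all transmit covariances, which may depend on every channel in the network. The main difficulties are that i) optimal powers depend on infinitely many channels, ii) protecting one user can start a cascade of power increases, and iii) the users left in outage can be chosen after the fading is seen. Our contributions are as follows.

- We obtain the order gain, the logarithmic factor and the coefficient of the minimum outage probability. The order gain is quadratic in the number of antennas. The result holds for unequal path loss exponents and with thermal noise.
- We construct a user-centric zero-forcing (ZF) scheme whose outage probability is within a constant factor of the minimum.
- For large arrays, we obtain a sharp threshold for asymptotically full coverage. We also give closed-form IN thresholds that are within 4.35 dB of optimal for every common path loss exponent.

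Table I lists the main notation.

**Table I. Key notation**

| Notation | Description |
|---|---|
| $X_i,\ Y_i,\ r_i$ | Location of BS $i$, location of its user, their distance |
| $h_{ik},\ a_{ik}$ | Fading vector and relative path gain from BS $i$ to user $k$ |
| $n$ | Smallest number of antennas at a BS |
| $\mathcal S^*(\beta)$ | Optimal coverage probability |
| $L,\ \Psi$ | $\ln(1/\beta)$ and $\beta^{n(n+1)}L^n$ |
| $\mathcal G$ | $\sigma$-field of all locations, tiers and cross channels $h_{ik}$, $i\ne k$ |

## II. Network Model

There are finitely many tiers. The BSs of tier $j$ form a homogeneous Poisson point process (PPP) of density $\lambda_j>0$ in the plane, independent of the other tiers. They have $N_j$ antennas, nominal power $P_j$ and path loss exponent $\alpha_j>2$. Put $\lambda=\sum_j\lambda_j$ and $n=\min_jN_j$. The indices $i,k,l$ refer to BSs, and $N_i,P_i,\alpha_i$ are the parameters of the tier of BS $i$.

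### A. User Association

The cell of BS $i$ consists of the points where it provides the largest nominal received power. The network is fully loaded: given the BSs, each BS $i$ independently schedules one single-antenna user, called user $i$, at a uniform point $Y_i$ of its cell. The vectors $h_{ik}\sim\mathcal{CN}(0,I_{N_i})$ are independent. Define
$$a_{ik}=\frac{P_i|X_i-Y_k|^{-\alpha_i}}{P_kr_k^{-\alpha_k}}\le1,\qquad \nu_k=\frac{\sigma^2r_k^{\alpha_k}}{P_k},$$
where $\sigma^2\ge0$ is the noise power. Thus $1/a_{ik}$ is the signal-to-individual-interference ratio (SIIR) of [5].

### B. Performance Metric

A *scheme* assigns to each BS a transmit covariance $P_i\Sigma_i\succeq0$ for its own user's signal. The assignment may be any measurable, translation-covariant, possibly randomized function of the whole network. It must satisfy the average power constraint $\mathrm E[\operatorname{tr}\Sigma_0]\le1$. Here and below, probabilities involving the typical BS $0$ are Palm probabilities.

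User $k$ is *covered* if $\Sigma_k\neq0$ and
$$h_{kk}^\dagger\Sigma_kh_{kk}\ \ge\ \beta\Big(\nu_k+\sum_{i\ne k}a_{ik}h_{ik}^\dagger\Sigma_ih_{ik}\Big).\tag{1}$$
In particular, the user of a silent BS is in outage. Let $\mathcal S^*(\beta)$ be the supremum, over all schemes, of the probability that user $0$ is covered.

We use the mass transport principle [17]: $\mathrm E\sum_kF(0,k)=\mathrm E\sum_kF(k,0)$ for every nonnegative translation-invariant function $F$ of the network and two of its BSs. Constants $C$ may change from line to line and do not depend on $\beta$.

## III. Fading-Adaptive User-Centric Interference Nulling Scheme

In this section, we first describe a scheme in which a user with a weak channel requests IN over a larger region. Then, we state its basic properties. We take $\beta\le1/2$. If $\sigma=0$, we design the scheme for $\sigma=1$, since removing noise preserves (1).

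### A. Scheme Description

Fix $2<\eta<\gamma<\min_j\alpha_j$. Let $D_{ik}=1+|X_i-X_k|$, which satisfies the triangle inequality, and let $c_{ik}=a_{ik}\|h_{ik}\|^2$. Put $\bar\nu=1+\mathrm E\nu_0$ and
$$W_i=\max\Big\{\sum_kD_{ik}^{-\eta},\ \sup_{k\ne i}c_{ik}D_{ik}^{\gamma}\Big\}\ge1,\qquad Z_i=\bar\nu+1+C_0W_i^2,\qquad H_i=2(Z_i+nW_i).$$
The constant $C_0=C_0(n,\eta,\gamma)$ is fixed in Appendix B. Let $\Pi_{i,\mathcal T}$ be the projection onto the orthogonal complement of $\{h_{ik}:k\in\mathcal T\}$.

*Requests.* Each user $k$ in an admitted set $A$ has a *level* $q_k\in\{1,2,4,\dots\}$ and a radius $R_k=q_k^{1/\eta}$. BS $i$ receives IN requests from
$$\mathcal K_i(q)=\{k\in A\setminus\{i\}:D_{ik}\le R_k\}.$$
It *passes* if some $\mathcal T\subseteq\mathcal K_i(q)$ satisfies
$$q_i\|\Pi_{i,\mathcal T}h_{ii}\|^2\ \ge\ \beta\Big(Z_i+\sum_{k\in\mathcal K_i(q)\setminus\mathcal T}q_kc_{ik}\Big).\tag{2}$$
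All levels start at 1. The BSs in $A$ are visited one at a time, each infinitely often. A BS that fails doubles its user's level. In the limit, BS $i$ uses the unit ZF beam $w_i\propto\Pi_{i,\mathcal T}h_{ii}$ for a passing set $\mathcal T$, chosen by a fixed covariant rule. Lemma 1 below supplies the powers.

*Admission.* Let $Q$ be the power of two in $[\beta^{-n^2},2\beta^{-n^2})$. Consider a finite set $S$ of users with trial levels $q_k\in\{1,2,4,\dots,Q\}$, and give all other users a trial level $\tau$. Call $S$ *linked* if it is connected under the relation $D_{ik}\le4n\max\{R_i,R_k\}$.

Call $i\in S$ *weak* if there is a list $k_1,\dots,k_m$ of distinct users other than $i$ with the following properties:

- $0\le m\le n$, and $m\le n-1$ if $\tau>1$;
- each entry $k$ belongs to $S$ or satisfies $D_{ik}^\eta\le\tau$;
- with $M_s=\max\{1,q_{k_s}D_{ik_s}^{-\gamma}\}$ for $s\le m$ and $M_{m+1}=1$,
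$$\|\Pi_{i,\{k_1,\dots,k_{s-1}\}}h_{ii}\|^2\le\frac{\beta H_i}{q_i}M_s,\qquad s=1,\dots,m+1.\tag{3}$$

A *cluster* is a linked pair $(S,q_S)$ with $|S|\le n+1$ whose users are all weak for $\tau=1$. It is *small* if $|S|\le n$. An *obstruction* is a linked pair $(S,q_S)$ with $|S|=n+1$ whose users are all weak for $\tau=\min q_S$, and which satisfies
$$\|\Pi_{i,S\setminus\{i,k\}}h_{ii}\|^2\le\beta H_iq_k/q_i\qquad\text{for all distinct }i,k\in S.\tag{4}$$
The admitted set $A$ consists of the users that belong to no obstruction and to no small cluster with maximum level $Q$. All other BSs are silent.

Note that whether $(S,q_S)$ is a cluster or an obstruction depends only on $\mathcal G$ and the direct channels $(h_{ii})_{i\in S}$.

### B. Preliminary Results

The first lemma adapts uplink–downlink duality [7], [8] to infinite networks. For a set $S$ and weights $q_k>0$, define the optimal signal-to-leakage ratio
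$$\mathrm{SLR}_i(S,q)=q_ih_{ii}^\dagger\Big(\sum_{k\in S\setminus\{i\}}q_ka_{ik}h_{ik}h_{ik}^\dagger\Big)^{-1}h_{ii},$$
with value $\infty$ if the matrix is singular. For unit beams $w_i$, write $g_{ik}=a_{ik}|h_{ik}^\dagger w_i|^2$. A finite $\mathrm{SLR}_i$ is the maximum over $w_i$ of $q_ig_{ii}/\sum_{k\in S\setminus\{i\}}q_kg_{ik}$.

**Lemma 1 (Duality).**

1. If $S$ is finite and nonempty and $\mathrm{SLR}_i(S,q)<\beta$ for all $i\in S$, then no scheme covers every user of $S$.
2. Let a set $A$, unit beams $w_i$, weights $q_i>0$ and noise levels $\nu_i>0$ be covariant. Suppose that a constant $\bar\nu>0$ satisfies $\mathrm E[q_0\nu_0\mathbf 1\{0\in A\}]\le\bar\nu$ and
$$q_ig_{ii}\ge\beta\Big(\bar\nu+\sum_{k\in A\setminus\{i\}}q_kg_{ik}\Big),\qquad i\in A.\tag{5}$$
Then a scheme with these beams covers every user of $A$.

*Proof:* See Appendix A.

Next, we show that the admission rule stops all cascades. Call user $k$ *raised* if $q_k\ge2$. Join raised users $i,k$ if $D_{ik}\le2\max\{R_i,R_k\}$. Call $q$ *sparse* if every component of this graph has at most $n$ users.

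**Lemma 2 (Convergence).** On the admitted set $A$, the levels converge to a sparse vector $q<Q$ that does not depend on the visiting order. Each of its components is a small cluster. Every $i\in A$ passes, and
$$\sum_{k\in A\setminus(\{i\}\cup\mathcal K_i(q))}q_kc_{ik}\le C_0W_i^2.\tag{6}$$

*Proof:* See Appendix B.

Finally, we bound the probability of rejection. Call a nonnegative covariant mark of the BSs *tame* if it does not depend on $\beta$ and all its Palm moments are finite. Define
$$w(S)=\prod_{i\in S}H_i^{2n}\sum_{\text{trees on }S}\ \prod_{\text{edges }\{i,k\}}D_{ik}^{-\eta},\qquad f_i=\sum_{S\ni i,\ |S|\le n+1}w(S)\ge1.$$

**Lemma 3 (Rejection Probabilities).** The marks $r_i,\nu_i,W_i,H_i,f_i$ are tame. If $F_i$ is tame, so is $\sum_kD_{ik}^{-\eta}F_k$. Moreover,
$$\Pr\big((S,q_S)\text{ is an obstruction}\mid\mathcal G\big)\le C\beta^{n(n+1)}\,\frac{w(S)}{\min q_S},\tag{7}$$
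$$\Pr\big((S,q_S)\text{ is a cluster}\mid\mathcal G\big)\le C\beta^{n|S|}\,w(S)\prod_{i\in S}q_i^{|S|-1-n}.\tag{8}$$

*Proof:* See Appendix C.

## IV. Optimal Outage Probability: Low SIR Threshold Regime

In this section, we determine the minimum outage probability as $\beta\to0$. The *spread* of a positive vector is the ratio of its largest entry to its smallest. For a matrix $V$ with zero diagonal and positive off-diagonal entries, let $\rho(V)$ be its Perron eigenvalue and $\operatorname{spr}(V)$ the spread of its right Perron vector.

**Lemma 4 (Volume Formula).** Among such matrices of size $(n+1)\times(n+1)$, the set $\{\rho(V)<x,\ \operatorname{spr}(V)\le e^s\}$, where $x,s>0$, has Lebesgue measure
$$\frac{(n+1)^n}{(n!)^{n+1}}\,x^{n(n+1)}s^n.$$

*Proof:* See Appendix D.

We now state the main result.

**Theorem 1 (Optimal Asymptotic Outage Probability).** For any $\sigma^2\ge0$, as $\beta\to0$:

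1. The minimum outage probability satisfies
$$1-\mathcal S^*(\beta)\ \sim\ b\,\beta^{n(n+1)}\ln^n\frac1\beta,\qquad b=(n+1)^{n-1}\,\mathrm E\Big[\sum_{S}\ \prod_{i,k\in S,\ i\ne k}a_{ik}\Big]\in(0,\infty).$$
The sum is over all sets $S\ni0$ of $n+1$ BSs that have $n$ antennas each.
2. The ZF scheme of Section III has outage probability $O\big(\beta^{n(n+1)}\ln^n(1/\beta)\big)$.

*Proof:* See Appendix E.

For comparison, suppose that powers are fixed and that the interference at user $0$ is positive and independent of $h_{00}$, as it is for IN based on distances. The beamforming gain is at most $\|h_{00}\|^2$, so one deep fade causes outage and the order gain is at most $n$.

Theorem 1 shows that a network that adapts its nulls and powers to the fading does much better. To first order, outage requires $n+1$ nearby users in simultaneous fades, because each of their BSs can null only $n-1$ of the other $n$. Exactly one user is lost in each such group. For $N_1=6$ and $N_2=4$, a configuration considered in [5], the order gain rises from 4 to 20.

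When $\sigma=0$, Theorem 1 also holds under the peak constraint $\operatorname{tr}\Sigma_i\le1$. Indeed, silencing the BSs whose power exceeds a large constant adds arbitrarily little outage, and the remaining powers can be rescaled.

## V. Optimal Coverage Probability: High SIR Threshold Regime with Large Arrays

In this section, $\sigma=0$ and all tiers have the same exponent $\alpha$. Let $\delta=2/\alpha$ and $N_j=\kappa_jN$ for fixed positive integers $\kappa_j$. Define the *load*
$$\ell=\pi\beta^{\delta}\sum_j\frac{\lambda_j\,\mathrm E[r_0^2\mid\text{BS }0\text{ is in tier }j]}{N_j}.$$

**Theorem 2 (Sharp Coverage Threshold).** Let $N,\beta\to\infty$ with $\ell>0$ fixed.

1. If $\ell<\frac{\sin\pi\delta}{\pi\delta}$, then $\mathcal S^*(\beta)\to1$.
2. If $\ell>\frac{\sin\pi\delta}{\pi\delta}$, then $\limsup\mathcal S^*(\beta)<1$.
3. If $\ell<1-\delta$, coverage tending to one is achieved, with power control, by the following ZF rule. Each active BS $i$ nulls exactly those other users $k$ whose SIIR is below
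$$T_{ik}=\beta\,\frac{P_k}{P_i}\Big(\frac{N_i}{N_k}\Big)^{\alpha/2}.$$

*Proof:* See Appendix F.

Since $\beta\propto\ell^{1/\delta}$, the SIR loss of the rule in part 3, relative to the best scheme, is at most the factor
$$\Big(\frac{\sin\pi\delta}{\pi\delta(1-\delta)}\Big)^{1/\delta}\le(1+\delta)^{1/\delta}<e.$$
This is 2.1 dB for $\alpha=4$ and is below 4.35 dB for every $\alpha$. The choice of IN thresholds was left open in [5]. Part 3 gives a provably near-optimal choice when all tiers null and control their powers.

The constants in Theorem 2 have known counterparts for receivers. The factor $\sin(\pi\delta)/(\pi\delta)$ appears for optimum combining in [13], [14], and the nulling fraction $1-\delta$ appears for partial ZF in [15]. The main new point is part 2: no use of the fading, through power control or through dropping a vanishing fraction of users, improves the downlink threshold.

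## VI. Conclusions

We determined the limits of coordinated beamforming in Poisson HetNets in two regimes. At low SIR thresholds, the optimal order gain is $n(n+1)$, and we found the exact coefficient. With large arrays, asymptotically full coverage has a sharp load threshold. In both regimes, user-centric IN with power control is optimal up to a constant factor. The results are asymptotic, and they assume perfect channel knowledge, one scheduled user per BS, no data sharing, and interference treated as noise.

## Appendix

### A. Proof of Lemma 1

For part 1, the assumption says that each matrix
$$B_i=q_ih_{ii}h_{ii}^\dagger-\beta\sum_{k\in S\setminus\{i\}}q_ka_{ik}h_{ik}h_{ik}^\dagger$$
is negative definite. If all of $S$ were covered, multiplying (1) by $q_k$ and summing over $S$ would give $\sum_{i\in S}\operatorname{tr}(\Sigma_iB_i)\ge0$ with every $\Sigma_i\ne0$. This is impossible.

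For part 2, give zero power to the BSs outside $A$. On $A$, define the increasing sequence
$$p^{(0)}=0,\qquad p_k^{(m+1)}=\frac\beta{g_{kk}}\Big(\nu_k+\sum_{i\in A\setminus\{k\}}p_i^{(m)}g_{ik}\Big).$$
Let $\Lambda_k=\sum_{l\in A\setminus\{k\}}q_lg_{kl}$ on $A$, and $\Lambda_k=0$ elsewhere. By (5), for $k\in A$,
$$p_k^{(m+1)}(\bar\nu+\Lambda_k)\le q_k\nu_k+\sum_{i\in A\setminus\{k\}}p_i^{(m)}q_kg_{ik}.$$
Mass transport gives
$$\bar\nu\,\mathrm Ep_0^{(m+1)}+\mathrm E[p_0^{(m+1)}\Lambda_0]\le\bar\nu+\mathrm E[p_0^{(m)}\Lambda_0].$$
All terms are finite by induction. Since $p^{(m+1)}\ge p^{(m)}$, we get $\mathrm Ep_0^{(m+1)}\le1$. The limit $p$ therefore has $\mathrm Ep_0\le1$, and $\Sigma_i=p_iw_iw_i^\dagger$ satisfies (1) with equality on $A$. ∎

### B. Proof of Lemma 2

*1) Monotonicity.* Suppose $q\le q'$ and $q_i=q_i'$. If $i$ passes under $q'$ with a set $\mathcal T$, it passes under $q$ with $\mathcal T\cap\mathcal K_i(q)$. By induction, every level vector under which all BSs pass dominates all the iterates.

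Call $i$ *tight* if it fails (2) when $q_i$ is replaced by $q_i/2$. A currently failing BS is tight. By monotonicity, every raised user is tight throughout the iteration and in the limit.

Suppose $q$ is sparse. The users of $\mathcal K_i(q)$ are raised and pairwise joined, and they are joined to $i$ if $i$ is raised. Hence $|\mathcal K_i(q)|\le n$, and $|\mathcal K_i(q)|\le n-1$ if $i$ is raised. Since $c_{ik}\le W_iD_{ik}^{-\gamma}$, a tight $i$ satisfies
$$\|\Pi_{i,\mathcal T}h_{ii}\|^2\le\frac{\beta H_i}{q_i}\max\Big\{1,\max_{k\in\mathcal K_i(q)\setminus\mathcal T}q_kD_{ik}^{-\gamma}\Big\}\quad\text{for all }\mathcal T\subseteq\mathcal K_i(q).\tag{9}$$
Listing $\mathcal K_i(q)$ in decreasing order of $q_kD_{ik}^{-\gamma}$ gives (3). Thus every component of a sparse iterate, or of a sparse limit, is a small cluster.

*2) The iterates are sparse and below $Q$.* Otherwise, consider the first offending step $q\to q'$, which doubles the level of some user $l$. If $q'$ is sparse, the component of $l$ is a small cluster with maximum level $Q$. This contradicts $l\in A$.

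So the $q'$-component of $l$ has more than $n$ users. It consists of $l$ and of whole $q$-components, each containing $l$ or a $q'$-neighbor of $l$. Start with $l$ and the $q$-component, if any, that meets $\{l\}\cup\mathcal K_l(q)$. Add further such components one at a time until there are at least $n+1$ users. The resulting set $B$ has these properties under $q$:

- $n+1\le|B|\le2n$;
- every $i\in B$ is tight, and $\mathcal K_i(q)\subseteq B$;
- $B$ is connected under the relation $D_{ik}\le4\max\{R_i,R_k\}$.

Let $S$ consist of $n+1$ users of $B$ with the highest levels under $q$, and put $\tau=\min q_S$. We check that $(S,q_S)$ is an obstruction.

A simple path between $i,k\in S$ with interior in $B\setminus S$ has at most $n$ steps. Its interior radii are at most $\tau^{1/\eta}$, so $D_{ik}\le4n\max\{R_i,R_k\}$. Hence $S$ is linked.

For $i\in S$, use the ordered list $\mathcal K_i(q)$. Its entries outside $S$ have level at most $\tau$, so they satisfy $D_{ik}^\eta\le\tau$. Raising their levels to $\tau$ preserves (3). If $\tau>1$, then $i$ is raised and the list has length at most $n-1$. Hence $i$ is weak.

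Finally, for $k\in S\setminus\{i\}$, the set $\mathcal T=\{k'\in\mathcal K_i(q):q_{k'}>q_k\}$ lies in $S\setminus\{i,k\}$, so (9) gives (4). We have found an obstruction inside $A$, a contradiction.

*3) The limit.* Every level stabilizes, and each test involves only finitely many users. Hence all BSs pass in the limit. The limit is sparse, since any connected set of $n+1$ raised users would appear at a finite step. By 1), it is the least passing vector. It is therefore independent of the visiting order and covariant.

*4) Proof of (6).* Users of level 1 contribute at most $W_i^2$. Consider a level $t\ge2$ and let $R=t^{1/\eta}$. A square of side $R/2$ contains at most $n$ BSs whose users have level $t$, because these users are pairwise joined. So at most $C4^u$ users of level $t$ have $2^uR<D_{ik}\le2^{u+1}R$. The users of level $t$ in (6) have $D_{ik}>R$, and thus contribute at most
$$CW_i\sum_{u\ge0}4^u\,t\,(2^uR)^{-\gamma}\le CW_i\,t^{1-\gamma/\eta}.$$
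Summing over $t=2,4,\dots$ gives (6), with $C_0$ depending only on $n,\eta,\gamma$. ∎

### C. Proof of Lemma 3

*1) Moments.* Sums and products of tame marks are tame. A cell lies inside the Voronoi cell of its BS within its own tier, whose radius has a Gaussian tail. So $r_i$ and $\nu_i$ are tame. The mark $s_i=\sum_kD_{ik}^{-\eta}$ is one plus a Poisson shot noise with a bounded integrable kernel, so it is tame too.

For tame $F$ and $m\ge1$, Jensen's inequality gives
$$\Big(\sum_kD_{0k}^{-\eta}F_k\Big)^m\le s_0^{m-1}\sum_kD_{0k}^{-\eta}F_k^m\le s_0^{2m-1}+\sum_kD_{0k}^{-\eta}F_k^{2m}.$$
By mass transport, the last sum has mean $\mathrm E[s_0F_0^{2m}]<\infty$. This proves the closure property.

Next, $a_{ik}\le C(1+r_k)^{\alpha_{\max}}D_{ik}^{-\alpha_{\min}}$. This follows from $a_{ik}\le1$ if $|X_i-X_k|\le2(1+r_k)$, and from $|X_i-Y_k|\ge D_{ik}/3\ge1$ otherwise. For $m(\alpha_{\min}-\gamma)\ge\eta$, we get
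$$\mathrm E\sup_{k\ne0}(c_{0k}D_{0k}^\gamma)^m\le C\,\mathrm E\sum_k(1+r_k)^{m\alpha_{\max}}D_{0k}^{-\eta}<\infty.$$
So $W_i$ and $H_i$ are tame. For each of the finitely many tree shapes, sum out the leaves one at a time using the closure property. This shows that $f_i$ is tame.

*2) One user.* Condition on $\mathcal G$ and fix a list for user $i$. Choose orthonormal vectors $e_1,\dots,e_n$ with $e_s$ orthogonal to the channels of the first $\min\{s-1,m\}$ entries. The variables $|e_s^\dagger h_{ii}|^2$ are independent unit exponentials. Hence (3) has probability at most
$$(\beta H_i/q_i)^n\prod_{s\le m}M_s.\tag{10}$$

Put $M_{ik}=\max\{\tau,q_kD_{ik}^{-\gamma}\}$. An entry $k\in S$ contributes at most $M_{ik}$ to the product in (10). An entry outside $S$ contributes at most $\tau D_{ik}^{-\eta}$, and thus at most $\tau W_i$ after summing over its possible values.

For an obstruction there are $n$ numbers $M_{ik}$, each at least $\tau$. The sum of the products over all lists of length $m$ is therefore at most $CW_i^n\tau^{m-n}\prod_kM_{ik}$. The restriction on $m$ gives $\tau^{m-n}\le1/\tau$. Thus
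$$\Pr(i\text{ is weak}\mid\mathcal G)\le CH_i^{2n}\Big(\frac\beta{q_i}\Big)^n\frac1\tau\prod_{k\in S\setminus\{i\}}M_{ik}.$$
This bound also holds for a cluster, since then $\tau=1$ and all entries lie in $S$.

*3) All users.* Given $\mathcal G$, the weakness events are independent. Their joint probability is at most
$$C\beta^{n|S|}\tau^{-|S|}\prod_{i\in S}H_i^{2n}q_i^{|S|-1-n}\prod_{i\ne k}\frac{M_{ik}}{q_k}.$$
Each ratio $M_{ik}/q_k$ is at most 1. If $S$ is linked, take a spanning tree of the linking relation. On an edge with $q_k\ge q_i$ we have $D_{ik}\le4nq_k^{1/\eta}$, so $M_{ik}/q_k\le C\tau D_{ik}^{-\eta}$. The tree has $|S|-1$ edges, which leaves one factor $1/\tau$. This proves (7) and (8). ∎

### D. Proof of Lemma 4

Index the rows by $0,\dots,n$. By the Perron–Frobenius theorem, there is a unique representation
$$V_{ik}=\rho\,\pi_{ik}\,e^{t_i-t_k},$$
where $t_0=0$ and $\pi$ is stochastic with zero diagonal. Differentiating,
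$$e^{t_k-t_i}dV_{ik}=\pi_{ik}\,d\rho+\rho\,d\pi_{ik}+\rho\,\pi_{ik}(dt_i-dt_k).$$
The factors $e^{t_k-t_i}$ have product 1. In each row, replace one of these forms by the row sum $d\rho+\rho((I-\pi)dt)_i$, which does not involve $d\pi$. The Jacobian is then block triangular, with determinant of absolute value
$$\rho^{(n-1)(n+1)}\,\rho^n\,|\det B|,$$
where $B$ is $I-\pi$ with column $0$ replaced by ones.

The rows of $I-\pi$ sum to zero, so its cofactors are constant along each row. Hence $\det B$ is the sum of the principal $n\times n$ minors of $I-\pi$. By the matrix-tree theorem, this equals the sum of $\prod_{i\to k}\pi_{ik}$ over all spanning trees directed toward a root. By Cayley's formula there are $(n+1)^n$ such trees.

Each row of $\pi$ ranges over a simplex of volume $1/(n-1)!$, on which each entry has mean $1/n$. A tree uses one entry from each of $n$ distinct rows. Thus
$$\int\det B\,d\pi=(n+1)^n\,n^{-n}\,((n-1)!)^{-(n+1)}.$$
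The integral over $\rho<x$ is $x^{n(n+1)}/(n(n+1))$. The set $\{\max t-\min t\le s\}$ has volume $(n+1)s^n$. Multiplying the three factors proves the lemma. ∎

### E. Proof of Theorem 1

A *tuple* is a set $S$ of $n+1$ users. It is *basic* if all its BSs have $n$ antennas. For $i\in S$, let $G_i$ be the matrix with columns $\sqrt{a_{ik}}h_{ik}$, $k\in S\setminus\{i\}$. Define $V_{ik}=|(G_i^+h_{ii})_k|^2$ and $V_{ii}=0$, where $G_i^+$ is the pseudo-inverse. Row $k$ of $G_i^+$ annihilates the other columns, so
$$V_{ik}\le\|G_i^+\|^2\,\|\Pi_{i,S\setminus\{i,k\}}h_{ii}\|^2.\tag{11}$$
Fix $\Gamma>1$. Call a tuple *good* if $D_{ik},H_i,\|G_i\|,\|G_i^+\|\le\Gamma$ for all $i,k\in S$. This property is $\mathcal G$-measurable, and every tuple is good for large enough $\Gamma$.

For a basic tuple we use three facts.

- We have $\mathrm{SLR}_i(S,q)=q_i\sum_kV_{ik}/q_k$. If $(1/q_k)$ is a Perron vector of $V$, every $\mathrm{SLR}_i$ equals $\rho(V)$.
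- Given $\mathcal G$, the rows of $V$ are independent. The density of row $i$ lies between $|\det G_i|^2\exp(-\|G_i\|^2\sum_kV_{ik})$ and $|\det G_i|^2$.
- Given the locations, the $G_i$ are independent and $\mathrm E|\det G_i|^2=n!\prod_ka_{ik}$.

The constant $b$ is positive. It is finite because the sum defining it is at most $(\sum_{k\ne0}a_{0k})^n$, which is tame by Appendix C.

#### 1) Lower Bound

Fix $0<\theta<1$. Call a good basic tuple *critical* if $\rho(V)<\beta$ and $\operatorname{spr}(V)\le\beta^{-\theta}$. By Lemma 1, every scheme leaves a user of each critical tuple uncovered.

The eigenvector equation shows that a critical tuple has $V_{ik}\le\beta^{1-\theta}$. So Lemma 4 gives, uniformly over good basic tuples,
$$\Pr(S\text{ is critical}\mid\mathcal G)=(1+o(1))\,\theta^n\Psi\,\frac{(n+1)^n}{(n!)^{n+1}}\prod_{i\in S}|\det G_i|^2.$$

If a critical tuple $S\ni0$ meets another one, some $l\notin S$ with $D_{0l}\le2\Gamma$ has $\|h_{ll}\|^2\le n\Gamma^2\beta^{1-\theta}$. Given $\mathcal G$ and the direct channels of $S$, this has probability $O(W_0\beta^{1-\theta})$. The expected number of such tuples $S$ is therefore $o(\Psi)$.

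The other critical tuples are disjoint. By mass transport, the outage probability of every scheme is at least $1/(n+1)$ times the probability that user $0$ belongs to one of them. Letting $\beta\to0$, then $\Gamma\to\infty$ and $\theta\to1$, gives
$$\liminf_{\beta\to0}\frac{1-\mathcal S^*(\beta)}{\Psi}\ge b.$$

#### 2) The ZF Scheme

For each $\tau$, a tuple has $O(L^n)$ level vectors with minimum $\tau$. Summing (7) and (8) over the levels gives
$$\mathrm E[\#\text{obstructions containing }k\mid\mathcal G]\le C\Psi f_k,\tag{12}$$
$$\mathrm E[\#\text{small clusters containing }k\text{ with maximum level }t\mid\mathcal G]\le C\beta^nf_k/t.\tag{13}$$
Since $\beta^n/Q=o(\Psi)$, we have $\Pr(0\notin A)=O(\Psi)$.

By (2) and (6), condition (5) holds on $A$, even with $\bar\nu+1$ in place of $\bar\nu$. By Lemma 2 and (13),
$$\mathrm E[q_0\nu_0\mathbf 1\{0\in A\}]\le\mathrm E\nu_0+O(\beta^nL)\le\bar\nu$$
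for small $\beta$. Lemma 1 now proves part 2 of the theorem.

#### 3) Upper Bound with the Exact Coefficient

We readmit almost every rejected user that the lower bound allows. Fix $0<\epsilon<1/4$. Terms $O(\cdot)$ and $o(\cdot)$ below may depend on $\Gamma$ and $\epsilon$, but $C$ does not. A *candidate* is a good basic tuple that carries an obstruction and satisfies
$$\operatorname{spr}(V)\le\beta^{-1+3\epsilon},\qquad\beta^{2-3\epsilon}\le V_{ik}\le\beta^{3\epsilon}\quad(i\ne k).\tag{14}$$

*Step 1: Almost all obstructions lie on candidates.* We count obstructions $(S,q_S)$ containing user $0$, in expectation.

By (7) and dominated convergence, those with $S$ not good or $\min q_S>\Gamma$ contribute at most $e(\Gamma)\Psi$, where $e(\Gamma)\to0$ as $\Gamma\to\infty$. For each value of the minimum, at most $C(\epsilon L+1)L^{n-1}$ level vectors have spread in $[\beta^{-1+4\epsilon},\beta^{-1-\epsilon}]$. By (7), these contribute at most $(C\epsilon+o(1))\Psi$.

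For the remaining obstructions, (4) and (11) give $V_{ik}\le\Gamma^3\beta q_k/q_i$. Given $\mathcal G$, the vectors $G_i^+h_{ii}$ are independent, with densities $O(e^{-\|v\|^2/\Gamma^2})$. Hence
$$\Pr(V_{ik}\le t_{ik}\text{ for all }i\ne k\mid\mathcal G)=O\Big(\prod_{i\ne k}\min\{1,t_{ik}\}\Big).$$
Also, $\prod_{i\ne k}\beta q_k/q_i=\beta^{n(n+1)}$. So each of the following cases has conditional probability $o(\beta^{n(n+1)})$, uniformly in $(S,q_S)$.

- The spread of $q_S$ exceeds $\beta^{-1-\epsilon}$. Here a factor larger than $\beta^{-\epsilon}$ is replaced by 1.
- Some $V_{ik}$ is below $\beta q_k/(Lq_i)$. This gains a factor $1/L$.
- The spread of $q_S$ is below $\beta^{-1+4\epsilon}$ and some $N_i>n$. By (4), the component of $h_{ii}$ orthogonal to the columns of $G_i$ has squared norm at most $\Gamma\beta^{4\epsilon}$. It is independent of $V$, so this gains a factor $O(\beta^{4\epsilon})$.

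Each good tuple has $O(L^n)$ remaining level vectors, so these cases contribute $o(\Psi)$.

In all other cases, $S$ is basic, $q_S$ has spread below $\beta^{-1+4\epsilon}$, and the matrix $(V_{ik}q_i/(\beta q_k))$ has off-diagonal entries in $[1/L,\Gamma^3]$. Its Perron vector $z$ therefore has spread at most $n\Gamma^3L$. Since $(z_k/q_k)$ is a Perron vector of $V$, (14) holds for small $\beta$.

*Step 2: Readmission.* The users of a candidate have $\|h_{ii}\|^2\le n\Gamma^2\beta^{3\epsilon}$. By (12) and the overlap argument in the lower bound, user $0$ lies in a candidate that meets another candidate with probability $o(\Psi)$. We treat each of the other candidates $S$ as follows.

If $\rho(V)\ge(1+\epsilon)\beta$, readmit all of $S$. Take weights $q_i$ inversely proportional to the Perron vector, with minimum $\beta^{-2\epsilon}$, and use the beams attaining $\mathrm{SLR}_i(S,q)$. The internal leakage $\Lambda_i=\sum_{k\in S\setminus\{i\}}q_kg_{ik}$ is at least $\beta^{-2\epsilon}/\Gamma^2$, and $q_ig_{ii}\ge(1+\epsilon)\beta\Lambda_i$.

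If $\rho(V)<(1+\epsilon)\beta$, keep the leftmost BS of $S$ silent. Give the other $n$ users weight $\beta^{-1+\epsilon}$, and let each of their BSs null the other $n-1$. The internal leakage is then $\Lambda_i=0$. By (11) and (14), $g_{ii}\ge\beta^{2-3\epsilon}/\Gamma^2$.

In both cases, for small $\beta$, every readmitted user satisfies
$$q_i\le\beta^{-1+\epsilon},\qquad q_ig_{ii}\ge\beta(\Lambda_i+\beta^{-\epsilon}).\tag{15}$$
Apply Lemma 4 with $x=(1+\epsilon)\beta$ and $s=L$, the upper bound on the density of $V$, and mass transport. The probability that BS $0$ is the one kept silent is then at most $(1+\epsilon)^{n(n+1)}b\Psi$.

*Step 3: Readmission harms few other users.* Let $A'$ be the union of $A$ and the readmitted users. We show that all but a fraction $o(\Psi)$ of the BSs in $A'$ can satisfy (5) on $A'$.

For a finite set $B$, define two quantities.

- $\tilde q_k^B$ is the sum of the maximum levels of all small clusters that contain $k$ and avoid $B$.
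- $\hat q_k^B$ is $\beta^{-1+\epsilon}$ times the number of obstructions that contain $k$ and avoid $B$.

Given $\mathcal G$, both are independent of the direct channels of $B$. By (12) and (13),
$$\mathrm E[\tilde q_k^B\mid\mathcal G]\le C\beta^nLf_k,\qquad\mathrm E[\hat q_k^B\mid\mathcal G]\le C\beta^{-1+\epsilon}\Psi f_k.\tag{16}$$

First, suppose user $0$ is readmitted from a candidate $S$. By (15), it violates (5) only if
$$\bar\nu+\sum_{k\in A'\setminus S}q_kc_{0k}>\beta^{-\epsilon}.$$
Both $A$ and the other readmitted tuples avoid $S$, so $q_k\le1+\tilde q_k^S+\hat q_k^S$ in this sum. Condition on $\mathcal G$ and the direct channels of $S$. By (16) and Markov's inequality, the probability of a violation is at most $\beta^\epsilon$ times a tame mark. With (12), the total probability of this case is $O(\beta^\epsilon\Psi)$.

Next, suppose $0\in A$, and let $J=\sum_{k\in A'\setminus A}q_kc_{0k}$. If $J\le1$, the spare 1 in $Z_0$ ensures (5). If $J>1$, it suffices that BS $0$ passes (2) with $JZ_0$ in place of $Z_0$, because $JZ_0\ge Z_0-1+J$. In that case it uses the corresponding beam.

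Suppose it fails this test. Let $B\subseteq A$ consist of $0$ and the component, if any, that meets $\{0\}\cup\mathcal K_0(q)$. Then $|B|\le n+1$ and
$$J\le\hat J^B:=\sum_{k\ne0}c_{0k}\hat q_k^B\le\hat J^\emptyset.$$
By the derivation of (9), $(B,q_B)$ is a cluster once $H_0$ is replaced by $\hat J^BH_0$ in (3).

By (16), $\mathrm E[\beta\hat J^\emptyset\mid\mathcal G]$ is at most $\beta^\epsilon\Psi$ times a tame mark. So $\Pr(\beta\hat J^\emptyset>1)=O(\beta^\epsilon\Psi)$.

For a fixed pair $(B,q_B)$, condition on $\mathcal G$ and the direct channels outside $B$. By (10), replacing $H_0$ multiplies the bound (8) by $(\hat J^B)^n$. When $\beta\hat J^B\le1$, the conditional probability of the modified cluster is therefore at most
$$C(\beta\hat J^B)^nw(B)\le C\beta\hat J^Bw(B).$$
Sum over $B\ni0$ and its $O(L^{n+1})$ level vectors, and take expectations. The result is $O(L^{n+1}\beta^\epsilon\Psi)=o(\Psi)$.

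*Step 4: Conclusion.* Silence the BSs that violate (5). This preserves (5) for all the others. By (16),
$$\mathrm E[q_0\nu_0\mathbf 1\{0\in A'\}]\le\mathrm E[\nu_0(1+\tilde q_0^\emptyset+\hat q_0^\emptyset)]=\mathrm E\nu_0+o(1)\le\bar\nu.$$
Hence Lemma 1 covers all remaining users. Adding the losses from Steps 1–3 and from small clusters of maximum level $Q$ gives
$$\limsup_{\beta\to0}\frac{1-\mathcal S^*(\beta)}\Psi\le(1+\epsilon)^{n(n+1)}b+C\epsilon+e(\Gamma).$$
Letting $\Gamma\to\infty$ and $\epsilon\to0$ completes the proof. ∎

### F. Proof of Theorem 2

We use the formula of Gao, Smith and Clark [18], restated in [16]. Let $h,g_1,g_2,\dots$ be independent $\mathcal{CN}(0,I_M)$ vectors, and take at least $M$ numbers $x_k>0$. Then
$$\Pr\Big(h^\dagger\big(\textstyle\sum_kx_kg_kg_k^\dagger\big)^{-1}h\ge1\Big)=\Pr\Big(\textstyle\sum_kB_k\le M-1\Big),\tag{17}$$
where the $B_k$ are independent Bernoulli variables with means $\varphi(x_k)$, and $\varphi(x)=x/(1+x)$. The formula extends from finite to summable families by monotone convergence.

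Take $q_k=P_kN_k^{-\alpha/2}$ and define
$$x_{ik}=\frac{\beta q_ka_{ik}}{q_i}=\beta\Big(\frac{N_i}{N_k}\Big)^{\alpha/2}\Big(\frac{r_k}{|Y_k-X_i|}\Big)^\alpha.$$
Since $\beta^\delta/N$ is constant, $x_{ik}$ is a fixed function of $(Y_k-X_i)/\sqrt N$, $r_k$ and the two tiers.

#### 1) A Uniform Law of Large Numbers

We work under the stationary law. The users, with marks $m_k=(r_k,\text{tier})$, form an ergodic point process of intensity $\lambda$, because they are a covariant function of an independently marked PPP. For integrable $F$,
$$\frac1N\sum_kF\big(Y_k/\sqrt N,m_k\big)\to\lambda\,\mathrm E\int F(z,m_0)\,dz\qquad\text{in }L^1.$$
For indicators of rectangles times sets of marks, this is the mean ergodic theorem. The general case follows by $L^1$ approximation and Campbell's formula.

Let $\phi$ be bounded and piecewise continuous, with $0\le\phi(x)\le x$. As $X_i/\sqrt N$ ranges over a compact set, the functions $\phi(x_{ik})$ have an integrable envelope, since $\mathrm Er_0^2<\infty$. Cover that set by finitely many small squares, and apply the limit above to the supremum and infimum over each square. Dominated convergence gives
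$$\frac1{N_i}\sum_{k\ne i}\phi(x_{ik})\to\ell\int_0^\infty\phi(s^{-1/\delta})\,ds\tag{18}$$
in probability, uniformly over $|X_i|\le K\sqrt N$, for each fixed $K$. The same argument applies to sums restricted to $|Y_k-X_i|\le K_0\sqrt N$, with the correspondingly truncated limit.

For $\phi=\varphi$, $\mathbf 1\{x>1\}$ and $x\mathbf 1\{x\le1\}$, the limits in (18) are, respectively,
$$\frac{\ell\pi\delta}{\sin\pi\delta},\qquad\ell,\qquad\frac{\ell\delta}{1-\delta}.$$

#### 2) Achievability

For part 1, use the beams maximizing the SLR over all users. By (17), (18) and Chebyshev's inequality, the fraction of BSs in the disc of radius $\sqrt N$ that satisfy
$$q_ig_{ii}>\beta\sum_{k\ne i}q_kg_{ik}\tag{19}$$
tends to one in probability.

For part 3, BS $i$ nulls the users with $x_{ik}>1$, and is silent if there are $N_i$ or more of them. By (18), their number is $(\ell+o(1))N_i$. Given the locations, $g_{ii}$ is a Gamma variable with mean and variance $(1-\ell+o(1))N_i$. The normalized leakage $\beta\sum_kq_kg_{ik}/q_i$ is a sum of independent exponentials with means $x_{ik}\le1$. Its mean is $(\ell\delta/(1-\delta)+o(1))N_i$ and its variance is $O(N)$. Since $\ell<1-\delta$ means $1-\ell>\ell\delta/(1-\delta)$, Chebyshev's inequality again gives (19).

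In both cases, the Palm probability of (19) tends to one. For each $N$, choose $\bar\nu>0$ so small that adding $\beta\bar\nu$ to the right side of (19) lowers this probability by at most $1/N$. Apply part 2 of Lemma 1 to the BSs satisfying the strengthened inequality, with the artificial noise $\nu_i\equiv\bar\nu/\max_kq_k$. This proves parts 1 and 3.

#### 3) Converse

Suppose $\ell\pi\delta/\sin\pi\delta>1$. By monotone convergence, there are $\zeta,K_0,\omega>0$ such that, for every tier of $i$, the limit of
$$\frac1{N_i}\sum_{k\ne i:\ |Y_k-X_i|\le K_0\sqrt N}\varphi\big(e^{-\omega(K_0+1)}x_{ik}\big)$$
exceeds $1+3\zeta$. Define
$$\Delta=\{k:|Y_k|\le K\sqrt N\},\qquad q'_k=q_ke^{-\omega|Y_k|/\sqrt N},\qquad x'_{ik}=\beta q'_ka_{ik}/q'_i.$$
With probability tending to one, $|\Delta|=(\lambda\pi K^2+o(1))N$ and $r_k\le\sqrt N$ for all $k\in\Delta$. We claim that for a large fixed $K$, with probability tending to one,
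$$\sum_{k\in\Delta\setminus\{i\}}\varphi(x'_{ik})\ge(1+2\zeta)N_i\qquad\text{for all }i\in\Delta.\tag{20}$$

If $|Y_i|\le(K-K_0-1)\sqrt N$, this follows from the choice of $K_0$ and $\omega$. Otherwise, consider the users with $|Y_k|\le K\sqrt N/2$ whose $r_k$ is at least the median of $r_0$. There are at least $(\lambda\pi K^2/8-o(1))N$ of them, and each has
$$x'_{ik}\ge C^{-1}K^{-\alpha}e^{\omega(K/2-K_0-1)}.$$
For large $K$ this is at least 1, so each contributes at least $1/2$ to the sum. Increasing $K$ proves (20).

Now condition on locations with these properties. Fix $0<\epsilon\le\zeta$, a set $\Omega\subset\Delta$ with $|\Omega|\le\epsilon N$, and $i\in\Delta\setminus\Omega$. Removing $\Omega$ leaves the sum in (20) at least $(1+\zeta)N_i$. By (17) and the Chernoff bound,
$$\Pr\big(\mathrm{SLR}_i(\Delta\setminus\Omega,q')\ge\beta\big)\le\exp\Big(-\frac{\zeta^2N}{2(1+\zeta)}\Big).$$
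The number of pairs $(i,\Omega)$ is at most $CN\exp(\epsilon N\ln(C/\epsilon))$. For small fixed $\epsilon$, a union bound shows that, with probability tending to one, all these SLRs are below $\beta$ simultaneously.

By part 1 of Lemma 1, every scheme then leaves more than $\epsilon N$ users of $\Delta$ uncovered. By stationarity, the expected number of uncovered users in $\Delta$ is $\lambda\pi K^2N$ times the outage probability. Hence
$$\liminf\,(1-\mathcal S^*(\beta))\ge\frac{\epsilon}{\lambda\pi K^2}>0.\qquad∎$$
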